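\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\stackrel{d}{\to}}
\newcommand{\prob}{\stackrel{\pr}{\to}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\begin{document}
\title{Thresholds and quantile discrepancies: optimal rates and a phase transition for consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the large-sample behaviour of threshold selection by the expected quantile discrepancy (EQD) of Murphy, Tawn and Varty, and by its exponential-scale predecessor. Under a von Mises type condition with extreme value index above $-1/2$, the exponential-scale rule always gives the maximum likelihood estimator the rate of the best deterministic threshold. The EQD instead undergoes a phase transition, governed by the reciprocal hazard rate $r$. It is consistent if $r^2r''\to0$ at the upper endpoint, whereas the selected threshold stays bounded if $|r^2r''|\to\infty$. As a consequence, it is inconsistent for lognormal data and for whole families of Burr and Weibull distributions. We obtain the joint limit laws of the threshold and the estimator in the regular case. We also show that the related quantile-driven rule for the Hill estimator is inconsistent for every regularly varying tail.
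\end{abstract}

\section{Introduction}

Estimates of large insurance losses, flood levels and earthquake magnitudes commonly rest on a generalized Pareto distribution fitted to the excesses over a threshold. A low threshold produces bias and a high one produces variance. When many datasets have to be analysed the choice must be automated, and the selection rule becomes part of the estimator. Limit theorems for deterministic thresholds then no longer guarantee even consistency.

This paper studies rules that choose the threshold with the best quantile-quantile plot. \citet{VTAB} measure the deviations in this plot after transforming the data to the exponential scale, and average them over bootstrap samples. \citet{MTV} measure them on the original scale, which gives the expected quantile discrepancy (EQD), and compare the two versions in an extensive simulation study. As far as we know, it has been open whether either rule is consistent, and at what rate.

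We answer both questions. Let $\xi$ be the extreme value index and $\rho\le0$ the second-order index. The exponential-scale rule attains the optimal balance of bias and variance, without knowledge of $\rho$ and without a logarithmic loss. The EQD does the same when $\xi+\rho<0$. When $\xi+\rho>0$ it retains a positive fraction of the sample, however large the sample is. The reason is that the scale of the excesses then grows faster than the relative misfit decays. Our criterion also applies on the line $\xi+\rho=0$, where it separates the normal and gamma distributions from the lognormal.

There is a large literature on threshold selection, reviewed in \citet{SM} and \citet{BD}. Adaptive rates are known for rules built on the bias and variance of an explicit estimator, see \citet{DK}, \citet{DHPP} and \citet{BT}. Selection by minimal lack of fit goes back to \citet{Pi}. The closest results to ours concern the Kolmogorov--Smirnov rule of \citet{CSN} for the Hill estimator: \citet{DJRW} analyse it for exact Pareto tails through the minimiser of a Gaussian functional, a viewpoint that we share, and \citet{BCHZ} study its consistency. That rule has a one-parameter fit, a scale-free distance and no resampling. For deterministic thresholds, the generalized Pareto likelihood is treated in \citet{Sm} and \citet{DFH}, and the bootstrap of tail quantiles in \citet{HZ}. Here we need control of all candidate thresholds at once. The main step is to bound each discrepancy from below by the distance from the sample quantiles to the surface of all generalized Pareto quantiles, a quantity that does not involve the estimator.

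The paper is organized as follows. Section \ref{sec:setting} defines the rules and states the assumptions. Section \ref{sec:fits} analyses the fitted and resampled tails. Section \ref{sec:rules} contains the main results. Section \ref{sec:app} applies them to standard distributions and treats the quantile-driven rule of \citet{DEHV}.

\section{Setting}\label{sec:setting}

Let $X_1,\dots,X_n$ be i.i.d.\ with continuous distribution function $F$ and order statistics $X_{1,n}\le\dots\le X_{n,n}$. We assume that the support is an interval, in whose interior $F'>0$ and the reciprocal hazard rate $r=(1-F)/F'$ is twice continuously differentiable. With $U(t)=F^{-1}(1-1/t)$, put
\[
a(t)=r(U(t))=tU'(t),\qquad \xi_t=r'(U(t))=\frac{ta'(t)}{a(t)},\qquad
\Delta(t)=t\frac{\dd\xi_t}{\dd t}=(rr'')(U(t)).
\]
Generalized Pareto distributions are those with affine $r$. Thus $a(t)$ and $\xi_t$ are the local scale and shape at the threshold $U(t)$, and $\Delta(t)$ measures the lack of fit. We use a condition from the theory of penultimate approximations, cf.\ \citet{GH}. The symbol $\asymp$ means that a ratio is eventually bounded away from zero and infinity.

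\begin{condition}\label{c1}
As $t\to\infty$, $\xi_t\to\xi>-1/2$. The function $\Delta$ eventually has a constant sign $\varsigma$, and $|\Delta|$ is regularly varying with index $\rho\le0$. Moreover, $|\Delta(t)|\asymp|\xi_t-\xi|^\kappa$ for some $\kappa\ge1$.
\end{condition}

Condition \ref{c1} is in force until the end of Section \ref{sec:examples}. By Karamata's theorem, its last requirement is automatic for $\rho<0$, with $\kappa=1$, while $\rho=0$ forces $\kappa>1$. We refer to \citet{BGT} for this theorem and for Potter's bounds. Fix $t_0>1$ such that $\Delta\ne0$ on $[t_0,\infty)$, and let
\[
\alpha(t)=|\xi_{t\vee t_0}-\xi|,\qquad \delta(t)=|\Delta(t\vee t_0)|,\qquad M(t)=a(t)\delta(t).
\]
Then $\alpha$ is non-increasing, $a$ and $M$ are regularly varying with indices $\xi$ and $\xi+\rho$, and $M(t)=|r^2r''|(U(t))$ for large $t$. Define
\[
k^*=\min\{k\ge1:\sqrt k\,\delta(n/k)\ge1\},\qquad \varepsilon_n=\alpha(n/k^*).
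\]
We have $k^*\to\infty$, $k^*/n\to0$ and $\sqrt{k^*}\delta(n/k^*)\to1$. The shape estimator based on $k$ excesses has asymptotic standard deviation of order $k^{-1/2}$ and bias of order $\alpha(n/k)$ \citep{DFH}. We call the rate $\varepsilon_n$ \emph{optimal} because of the following fact.

\begin{lemma}[Optimal rate]
We have $\varepsilon_n\asymp\min_{1\le k\le n}\{k^{-1/2}+\alpha(n/k)\}$.
\end{lemma}
\begin{proof}
Taking $k=k^*$ shows that the minimum is $O(\varepsilon_n)$. If $\rho<0$, the two terms have the same order at $k^*$ and are monotone in opposite directions, which gives the converse. If $\rho=0$, then
\[
0\le\log\frac{\varepsilon_n}{\alpha(n)}=\int_{n/k^*}^n\frac{\delta(s)}{\alpha(s)}\frac{\dd s}{s}
=O\big((k^*)^{-(\kappa-1)/(2\kappa)}\log k^*\big)\to0,
\]
and the minimum is at least $\alpha(n)$.
\end{proof}

Write $g_\gamma(x)=\int_0^xe^{\gamma y}\dd y$ and $\dot g_\gamma=\partial g_\gamma/\partial\gamma$. The generalized Pareto law with parameter $\theta=(\sigma,\gamma)$ is that of $\sigma g_\gamma(E)$, with $E$ standard exponential. Denote its density by $p_\theta$. A \emph{fit} to an empirical measure $P$ is any measurably chosen global maximiser of $L_P(\theta)=\int\log p_\theta\dd P$ over $\sigma>0$ and $\gamma\in\Gamma$. Here $\Gamma=[\gamma_-,\gamma_+]$ is a fixed interval with $-1<\gamma_-<\xi<\gamma_+$ and $\gamma_+>0$.

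\begin{definition}[Quantile discrepancies]
Fix integers $m\ge3$ and $B\ge1$, and put $x_l=-\log(1-l/(m+1))$ for $1\le l\le m$. From the $k$ excesses over $X_{n-k,n}$, draw $B$ resamples of size $k$ with replacement, independently for different $k$. For resample $b$, let $(\hat\sigma^b,\hat\gamma^b)$ be the fit and $Q^b_l$ the sample quantile at level $l/(m+1)$. The discrepancies on the original and the exponential scale are
\[
D_O(k)=\frac1{mB}\sum_{b=1}^B\sum_{l=1}^m\big|Q_l^b-\hat\sigma^bg_{\hat\gamma^b}(x_l)\big|,\qquad
D_E(k)=\frac1{mB}\sum_{b=1}^B\sum_{l=1}^m\big|g_{\hat\gamma^b}^{-1}(Q^b_l/\hat\sigma^b)-x_l\big|.
\]
The index $b=0$ refers to the excesses themselves, and $\hat\xi_k=\hat\gamma^0$.
\end{definition}

The statistic $D_O$ is the EQD, and $D_E$ is the exponential-scale version with which \citet{MTV} compare it. A sample quantile may be any value between two order statistics whose ranks are within $2$ of $kl/(m+1)$. This covers linear interpolation on either scale.

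No rule can move into the tail on a fixed finite grid of quantile levels, so we let the grid continue. Fix $1>\pi_1>\pi_2>\cdots$ with ratios $\pi_{j+1}/\pi_j$ in a compact subset of $(0,1)$. Every finite grid of levels in $(0,1)$ is the beginning of such a sequence.

\begin{definition}[Selection rules]
Let $k_j=\lfloor n\pi_j\rfloor$ and $\K_n=\{k_j:k_j\ge\underline k_n\}$, where $\underline k_n\to\infty$ and $\underline k_n=o(k^*)$. We denote by $\hat k_O$ and $\hat k_E$ minimisers over $\K_n$ of $D_O$ and $D_E$.
\end{definition}

The choice $\underline k_n=\log n$ works whenever $\rho<0$, and in all examples of Section \ref{sec:examples}. We identify a function with its vector of values at $x_1,\dots,x_m$, and define the closed set
\[
\G=\{\sigma g_\gamma:\sigma\ge0,\ \gamma\in\Gamma\}\subset\mathbb R^m .
\]
Since only $m$ quantiles are inspected, the positive results must exclude an accidental exact fit at a low threshold.

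\begin{condition}\label{c2}
For every $j$, the vector $\big(U(e^{x_l}/\pi_j)-U(1/\pi_j)\big)_{l\le m}$ lies outside $\G$.
\end{condition}

This holds if $r''$ has fewer than $m-2$ zeros above $U(1/\pi_1)$. Indeed, an exact fit above $u$ makes two cumulative hazards agree at $m+1$ points. By Rolle's theorem, $r(u+z)-\sigma-\gamma z$ then has $m$ zeros, and $r''$ has $m-2$.

Below, $c$ and $C$ are positive constants that do not depend on $n$ or $k$ and may change from line to line. Dependence on an auxiliary parameter $K$ is shown by a subscript.

\section{Convergence of tail fits}\label{sec:fits}

We begin with a representation of the excesses over the random threshold. For given $k$, put $t=1/(1-F(X_{n-k,n}))$. Since $1/t$ has a beta distribution, $kt/n\prob1$ as $k\to\infty$, and
\begin{equation}\label{eq:level}
\pr(|kt/n-1|>1/2)\le C/k.
\end{equation}
The excesses, in random order, are $a(t)H_t(E_1),\dots,a(t)H_t(E_k)$, where
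\[
H_t(x)=\frac{U(te^x)-U(t)}{a(t)}
\]
and the $E_i$ are independent standard exponentials, independent of $t$. Let $\Pi$ be their law and $\Pi^b$ the empirical measure of the $b$th resample of the $E_i$, with $\Pi^0$ that of the $E_i$ themselves. Conditioning on the sample shows that, for $\varphi\in L^2(\Pi)$,
\begin{equation}\label{eq:var}
\mathbb E\,\Pi^b\varphi=\Pi\varphi,\qquad \operatorname{Var}(\Pi^b\varphi)\le2\,\Pi\varphi^2/k.
\end{equation}
By truncation, $\Pi^b\varphi\prob\Pi\varphi$ for all integrable $\varphi$. We fix $\nu$ with $\max(0,-\xi)<\nu<1/2$.

\begin{lemma}[Expansion of the excesses]\label{lem:H}
Let $\omega(x)=\int_0^x(x-y)e^{\rho y}\dd y$ and $\Psi(x)=\int_0^xe^{\xi y}\omega(y)\dd y$. As $t\to\infty$, locally uniformly in $x\ge0$,
\[
\frac{H_t-g_{\xi_t}}{\Delta(t)}\to\Psi,\qquad H_t'(x)\to e^{\xi x},\qquad H_t''(x)=O(1).
\]
For large $t$ and all $x\ge0$,
\begin{equation}\label{eq:dom}
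e^{-\xi_tx}|H_t(x)-g_{\xi_t}(x)|\le C\delta(t)e^{\nu x}.
\end{equation}
The vectors $g_\xi,\dot g_\xi,\Psi\in\mathbb R^m$ are linearly independent.
\end{lemma}
\begin{proof}
We have $H_t(0)=0$ and $H'_t(x)=\exp(\xi_tx+\Omega_t(x))$, with $\Omega_t(x)=\int_0^x(x-y)\Delta(te^y)\dd y$. Regular variation gives $\Omega_t/\Delta(t)\to\omega$ and $\Omega_t'\to0$ locally uniformly, and the first claims follow.

Let $\epsilon>0$ and let $t$ be large. Monotonicity of $\xi_t$ gives $|\Omega_t(x)|\le\alpha(t)x\le\epsilon x$, and Potter's bounds give $|\Omega_t(x)|\le C\delta(t)e^{\epsilon x}$. Hence $|e^{\Omega_t(x)}-1|\le C\delta(t)e^{2\epsilon x}$. On integrating, the left side of \eqref{eq:dom} is at most $C\delta(t)e^{2\epsilon x}g_{-\xi_t}(x)$. This suffices for small $\epsilon$.

If $c_1g_\xi+c_2\dot g_\xi+c_3\Psi$ vanishes at $x_1,x_2,x_3$, then, since it also vanishes at $0$, its derivative $e^{\xi x}(c_1+c_2x+c_3\omega(x))$ has three zeros. As $\omega$ is strictly convex, all coefficients vanish.
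\end{proof}

\begin{lemma}[Resampled quantiles]\label{lem:Q}
Write $Q_l^b=a(t)H_t(\hat x_l)$ and $S^b(x)=\Pi^b(x,\infty)$. Then $\pr(|\hat x_l-x_l|>y)\le Ce^{-cky^2}$ for $0<y\le1$. Outside an event of probability $C/k$,
\[
|\hat x_l-x_l|\le k^{-9/20},\qquad
\big|\hat x_l-x_l-e^{x_l}(S^b(x_l)-e^{-x_l})\big|\le Ck^{-3/5}.
\]
These bounds also hold conditionally on $t$.
\end{lemma}
\begin{proof}
By bracketing, we may take $\hat x_l$ to be an order statistic of the resampled exponentials, of rank $kl/(m+1)+O(1)$. The first two bounds follow from Hoeffding's inequality at $x_l\pm y$, applied to the sample and then conditionally to the resample.

On $|x-x_l|\le2k^{-9/20}$, the increments of $S^b(x)-e^{-x}$ have standard deviation $O(k^{-29/40})$. Apply Bernstein's inequality in the same two stages on a grid of mesh $1/k$, and use monotonicity between grid points. This shows that the function oscillates by at most $Ck^{-3/5}$ on that interval, except with probability $C/k$. Hence $e^{-\hat x_l}=e^{-x_l}-(S^b(x_l)-e^{-x_l})+O(k^{-3/5})$, and a Taylor expansion finishes the proof.
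\end{proof}

The next lemma is deterministic, so it applies equally to samples and to resamples. As in \citet{Gr}, we use $\gamma/\sigma$ as a coordinate. Let $P$ be an empirical measure on $(0,\infty)$, and let $\gamma_0>-1$ satisfy $1+\gamma_0z>0$ on its support. Put $R=g_{-\gamma_0}$ and
\begin{equation}\label{eq:I}
S(x)=P(g_{\gamma_0}(x),\infty),\quad f(x)=S(x)-e^{-x},\quad I_0=\int_0^\infty f,\quad I_1=\int_0^\infty Rf.
\end{equation}

\begin{lemma}[Stability of the fit]\label{lem:ML}
Let $\hat\theta=(\hat\sigma,\hat\gamma)$ be a fit to $P$.
\begin{itemize}
\item[i)] If $P(0,z_0)\le1/(2+2\gamma_+)$ and $\max L_P\ge-C_0$, then $|\log\hat\sigma|$ is bounded in terms of $z_0$, $C_0$ and $\gamma_+$.
\item[ii)] If $|\gamma_0-\xi|+\sup|f|+|I_0|+|I_1|\le c$, then $|\hat\theta-(1,\gamma_0)|\le C(|I_0|+|I_1|)$.
\item[iii)] Suppose that, along a sequence with $k\to\infty$, we have $\gamma_0\to\xi$, $\sup|f|\to0$, $\sqrt k(I_0,I_1)\to(i_0,i_1)$, $\sup_{S>0}R=o(\sqrt k)$ and $\int fR^2\to0$. Then $\sqrt k(\hat\theta-(1,\gamma_0))\to(\dot\sigma,\dot\gamma)$, where
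\begin{equation}\label{eq:dots}
\begin{aligned}
\dot\sigma&=(1+\xi)(3+2\xi)i_0-(1+\xi)^2(1+2\xi)i_1,\\
\dot\gamma&=(1+\xi)^2\{(1+2\xi)i_1-2i_0\}.
\end{aligned}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
i) The density $p_\theta$ is non-increasing and at most $1/\sigma$, so $\log\hat\sigma\le C_0$. For $z\ge z_0$, comparison with the survival function at $z_0/2$ gives $p_\theta(z)\le C\sigma^{1/\gamma_+}$. For $\sigma<1$ it follows that $L_P(\theta)\le C+(\log\sigma)/(2\gamma_+)$, which bounds $\hat\sigma$ from below.

ii) It suffices to prove the bound along every sequence for which the stated sum tends to zero. Then $P$ converges weakly to the law $P_\infty$ with parameter $(1,\xi)$, and
\[
L_P(1,\gamma_0)=-(1+\gamma_0)(1+I_0)\to L_{P_\infty}(1,\xi).
\]
By i), $\hat\theta$ stays in a compact set. There $\log p_\theta(z)$ is bounded above and upper semicontinuous in $(\theta,z)$. Every limit point $\theta$ therefore satisfies $L_{P_\infty}(\theta)\ge L_{P_\infty}(1,\xi)$, and so equals $(1,\xi)$ by the information inequality.

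Put $\beta=(1+\gamma)/\sigma$ and $\eta=\gamma/\sigma-\gamma_0$. We have $\log p_\theta(z)=-\log\sigma-\beta\int_0^z(1+\gamma y/\sigma)^{-1}\dd y$. Substituting $y=g_{\gamma_0}(x)$ yields, wherever the likelihood is finite,
\[
L_P=\log(\beta-\gamma_0-\eta)-\beta G(\eta),\qquad G(\eta)=\int_0^\infty\frac{S(x)}{1+\eta R(x)}\dd x.
\]
Here $G(0)=1+I_0$ and $G'(0)=-1/(1+\gamma_0)-I_1$. With $d=(\beta-1-\gamma_0,\eta)\to0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
L_P(\theta)-L_P(1,\gamma_0)={}&-I_0d_1+(1+\gamma_0)I_1d_2-\tfrac12(d_1-d_2)^2\\
&+\frac{d_1d_2}{1+\xi}-\tfrac12\beta G''(\tilde\eta)d_2^2+o(|d|^2),
\end{aligned}
\end{equation}
for some $\tilde\eta$ between $0$ and $\eta$. The integrand of $G''(\tilde\eta)=2\int SR^2/(1+\tilde\eta R)^3$ is non-negative. Hence Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf\beta G''(\tilde\eta)\ge2(1+\xi)\int_0^\infty e^{-x}g_{-\xi}(x)^2\dd x=\frac4{1+2\xi}.
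\end{equation}
The second-order part of \eqref{eq:taylor} is thus at most $-\frac12d^\top\mathcal Id+o(|d|^2)$, where
\[
\mathcal I=\begin{pmatrix}1&-\frac{2+\xi}{1+\xi}\\[2pt]-\frac{2+\xi}{1+\xi}&\frac{5+2\xi}{1+2\xi}\end{pmatrix},
\qquad\det\mathcal I=\frac1{(1+\xi)^2(1+2\xi)}>0.
\]
At $\hat\theta$ the left side of \eqref{eq:taylor} is non-negative, whence $|d|\le C(|I_0|+|I_1|)$.

iii) The additional assumptions make \eqref{eq:fatou} a limit with equality, uniformly for bounded $\sqrt k\,d$. So $k$ times \eqref{eq:taylor}, as a function of $\sqrt k\,d$, converges locally uniformly to a strictly concave quadratic. By ii) the maximisers are bounded, and they converge to $(\dot\beta,\dot\eta)^\top=\mathcal I^{-1}(-i_0,(1+\xi)i_1)^\top$. Finally, $\dot\sigma=\dot\eta-\dot\beta$ and $\dot\gamma=\dot\eta+\xi\dot\sigma$, which gives \eqref{eq:dots}.
\end{proof}

We now introduce the limiting objects. For a function $f$, let $\dot\sigma(f)$ and $\dot\gamma(f)$ be given by \eqref{eq:dots} with $i_0=\int f$ and $i_1=\int g_{-\xi}f$.

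\begin{definition}[Limiting discrepancies]
Let $\mathbb W$ be a standard Brownian motion and let $\mathbb B_s^b$, $b\ge1$, be Brownian bridges, all independent. Put $\mathbb B_s^0=0$ and, for $s>0$,
\begin{align*}
f_s^b(x)&=\frac{\mathbb W(se^{-x})-e^{-x}\mathbb W(s)}{\sqrt s}+\mathbb B_s^b(e^{-x})+\varsigma s^{1/2-\rho}e^{-(1+\xi)x}\Psi(x),\\
\mathcal R_lf&=e^{(1+\xi)x_l}f(x_l)-\dot\sigma(f)g_\xi(x_l)-\dot\gamma(f)\dot g_\xi(x_l),\\
\mathbb D_O(s)&=\frac{s^{-1/2-\xi}}{mB}\sum_{b=1}^B\sum_{l=1}^m|\mathcal R_lf_s^b|,\qquad
\mathbb D_E(s)=\frac{s^{-1/2}}{mB}\sum_{b=1}^B\sum_{l=1}^me^{-\xi x_l}|\mathcal R_lf_s^b|.
\end{align*}
\end{definition}

Statements about $D$, $\mathbb D$ and $\hat k$ without a subscript apply to both rules. We set $w(k)=a(n/k)$ for the original scale and $w(k)=1$ for the exponential scale. For $b=0$ and a single threshold, the next theorem agrees with the limit in \citet{DFH}.

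\begin{theorem}[Joint weak convergence of fits and discrepancies]\label{thm:weak}
Jointly over $0\le b\le B$ and over finitely many sequences with $k/k^*\to s\in(0,\infty)$, the limits $s$ being distinct,
\[
\sqrt k\Big(\frac{\hat\sigma^b}{a(t)}-1,\ \hat\gamma^b-\xi_t\Big)\dist\big(\dot\sigma(f_s^b),\dot\gamma(f_s^b)\big),
\qquad\frac{\sqrt{k^*}D(k)}{w(k^*)}\dist\mathbb D(s).
\]
\end{theorem}
\begin{proof}
Let $N(y)=\#\{i:1-F(X_i)<yk^*/n\}$. The uniform tail empirical process $(N(y)-k^*y)/\sqrt{k^*}$ converges weakly to $\mathbb W$, uniformly on compacts; see \citet{HF}. With $y_k=n/(k^*t)\prob s$ we have $N(y_k)=k$, and hence
\[
\sqrt k(S^0(x)-e^{-x})=\frac{N(y_ke^{-x})-e^{-x}N(y_k)}{\sqrt k}.
\]
This converges to the first term of $f_s^b$. By the conditional multinomial central limit theorem, resampling adds the independent second term to the finite-dimensional limits. By \eqref{eq:var} and approximation with step functions, the joint convergence extends to $\sqrt k(\Pi^b-\Pi)\varphi$ for $\varphi\in L^2(\Pi)$. It also extends to functions $\varphi_t$ that converge in $L^2(\Pi)$ as $t\to\infty$.

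Since $\sqrt k\Delta(t)\prob\varsigma s^{1/2-\rho}$, Lemmas \ref{lem:H} and \ref{lem:Q} now give
\begin{equation}\label{eq:Qlim}
\sqrt k\big(Q_l^b/a(t)-g_{\xi_t}(x_l)\big)\dist e^{(1+\xi)x_l}f_s^b(x_l).
\end{equation}

We apply Lemma \ref{lem:ML} iii) to the resample divided by $a(t)$, with $\gamma_0=\xi_t$. Choose $\epsilon>0$ with $(1+\epsilon)\nu<1/2$. With probability tending to one, all $E_i$ lie in $[0,(1+\epsilon)\log k]$. On this range the right side of \eqref{eq:dom} is uniformly small, so that
\[
T_t(x):=g_{\xi_t}^{-1}(H_t(x))=x+g_{\xi_t}^{-1}\big(e^{-\xi_tx}(H_t(x)-g_{\xi_t}(x))\big)
\]
is well defined and $|T_t(x)-x|\le C\delta(t)e^{\nu x}=o_\pr(1)$. Moreover, $(T_t(x)-x)/\Delta(t)\to e^{-\xi x}\Psi(x)$ locally uniformly. With $\varphi_t(x)=\int_0^xR$,
\[
I_1=(\Pi^b-\Pi)\varphi_t+\Pi^b(\varphi_t\circ T_t-\varphi_t).
\]
As $R(x)\le Ce^{\nu x}$, the last integrand is bounded by $C\delta(t)e^{2\nu x}$, and $e^{2\nu x}$ is $\Pi$-integrable. The law of large numbers and dominated convergence yield $\sqrt kI_1\dist\int g_{-\xi}f_s^b$. Taking $\varphi_t(x)=x$ instead gives $\sqrt kI_0\dist\int f_s^b$. The same domination gives $\int fR^2\prob0$. Also $\sup|f|\prob0$ and $\sup_{S>0}R=O_\pr(k^{(1+\epsilon)\nu})$.

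The first assertion follows from Lemma \ref{lem:ML} iii) and the almost sure representation theorem. The second follows from the first, \eqref{eq:Qlim}, the delta method and $a(t)/a(n/k^*)\prob s^{-\xi}$.
\end{proof}

When $\rho=0$ or $\xi+\rho=0$, we must allow for selected values of $k$ much larger than $k^*$. We therefore also need a uniform bound on the estimator. We use repeatedly that sums of powers of $k$ over $\K_n$ are comparable to geometric series, and that Potter's bounds give
\begin{equation}\label{eq:growth}
k\,\delta(n/k)^2\ge c\,(k/k^*)^{1/2},\qquad k^*\le k\le n.
\end{equation}

\begin{theorem}[Uniform bound for the shape estimator]\label{thm:shape}
For every $K\ge1$,
\[
\max_{k\in\K_n,\ k\ge k^*/K}\frac{|\hat\xi_k-\xi|}{\alpha(n/k)}=O_\pr(1).
\]
\end{theorem}
\begin{proof}
Put $\sigma_t=a(t)$ if $\xi\ge0$, and $\sigma_t=|\xi|(U(\infty)-U(t))$ if $\xi<0$. Let $z=a(t)H_t(x)$ and $T(x)=g_\xi^{-1}(z/\sigma_t)$, so that
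\[
T'(x)=\frac{r(U(t)+z)}{\sigma_t+\xi z}.
\]
For large $t$ we have $|r'-\xi|\le\alpha(t)$ above $U(t)$. Integrate this inequality from $U(t)$ if $\xi>0$, and from $U(\infty)$, where $r$ vanishes, if $\xi<0$. In both cases $|T'-1|\le\alpha(t)/|\xi|$. If $\xi=0$, then $|\log T'(x)|\le\alpha(t)x$. Hence, for $\varphi(x)=x$ and for $\varphi(x)=\int_0^xg_{-\xi}$, and for large $t$,
\[
\varphi(T(x))\le Ce^{\nu x},\qquad|\varphi(T(x))-\varphi(x)|\le C\alpha(t)e^{\nu x}.
\]

Consider the excesses divided by $\sigma_t$, and take $\gamma_0=\xi$. Given $t$, both $I_0$ and $I_1$ have mean $O(\alpha(t))$ and variance $O(1/k)$. Also $\sup|f|$ is at most the Kolmogorov distance from $\Pi^0$ to $\Pi$, plus a term that vanishes as $t\to\infty$. Combine Lemma \ref{lem:ML} ii) and \eqref{eq:level} with the Chebyshev and Dvoretzky--Kiefer--Wolfowitz inequalities. For $n/k$ above a fixed constant and all $y>0$, we obtain
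\[
\pr\big(|\hat\xi_k-\xi|>C(1+y)\alpha(n/k)\big)\le\frac Ck+\frac C{y^2k\,\alpha(n/k)^2}.
\]
By $\alpha\ge c\delta$ and \eqref{eq:growth}, the sum over the candidates $k\ge k^*/K$ is at most $C_K(1/k^*+y^{-2})$. For the remaining candidates $\alpha(n/k)$ is bounded below, and $\hat\xi_k\in\Gamma$.
\end{proof}

\section{Convergence of the selection rules}\label{sec:rules}

This section first shows that no candidate threshold has a much smaller discrepancy than its misfit and noise suggest. We then derive the rates, the limit laws and the inconsistency.

\subsection{A uniform lower bound}

\begin{theorem}[Lower bound for the discrepancies]\label{thm:lower}
There is an integer $J$ such that the following hold with $\K_n'=\{k_j\in\K_n:j>J\}$.
\begin{itemize}
\item[i)] For every $K\ge1$, with probability at least $1-CK^{-1/2}$, we have $D(k)\ge c\,w(k)\delta(n/k)$ for all $k\in\K_n'$ with $k\ge Kk^*$.
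\item[ii)] Let $\epsilon>0$. Put $v(k)=\delta(n/k)$ for $k\ge k^*$ and $v(k)=k^{-1/2}(k/k^*)^\epsilon$ for $k<k^*$. Then
\[
\max_{k\in\K_n'}\frac{w(k)v(k)}{D(k)}=O_\pr(1).
\]
Under Condition \ref{c2}, the maximum may be taken over $\K_n$.
\end{itemize}
\end{theorem}
\begin{proof}
We use only the first resample, and write $Q=(Q_l^1)_{l\le m}$. Whatever the fit,
\begin{equation}\label{eq:distance}
D_O(k)\ge c\operatorname{dist}(Q,\G),\qquad D_E(k)\ge c\min\{1,\operatorname{dist}(Q,\G)/Q_1^1\}.
\end{equation}
The first inequality is immediate. For the second, write $Q_l^1=\hat\sigma^1g_{\hat\gamma^1}(x_l+h_l)$, where $|h_l|\le mBD_E(k)$. If $mBD_E(k)\le x_1/2$, then $\hat\sigma^1\le CQ^1_1$, and the mean value theorem gives $\operatorname{dist}(Q,\G)\le CQ_1^1D_E(k)$.

For $\gamma$ near $\xi$, let $\mathbf e_\gamma$ be the normalised projection of $\Psi$ onto the orthogonal complement of $g_\gamma$ and $\dot g_\gamma$. By Lemma \ref{lem:H} it is well defined, and $\langle\mathbf e_\gamma,\Psi\rangle\ge c$. For $y\in\mathbb R^m$ near $g_\xi$,
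\begin{equation}\label{eq:normal}
\operatorname{dist}(y,\G)\ge|\langle\mathbf e_\gamma,y-g_\gamma\rangle|-C|y-g_\gamma|^2.
\end{equation}
Indeed, a nearest point $\sigma'g_{\gamma'}$ is within $2|y-g_\gamma|$ of $g_\gamma$. The ratio $g_\gamma(x_2)/g_\gamma(x_1)$ has positive derivative in $\gamma$, so $|\sigma'-1|+|\gamma'-\gamma|\le C|y-g_\gamma|$. Now expand $\sigma'g_{\gamma'}$ around $(1,\gamma)$. The linear terms are orthogonal to $\mathbf e_\gamma$, which proves \eqref{eq:normal}.

Take $y=Q/a(t)$ and $\gamma=\xi_t$, and let $n/k$ exceed a large constant, which determines $J$. By \eqref{eq:level} we may assume that $a(t)$ and $\delta(t)$ are within constant factors of $a(n/k)$ and $\delta(n/k)$. Lemma \ref{lem:H} gives, when the $\hat x_l$ are bounded,
\[
y-g_{\xi_t}=\Delta(t)(\Psi+o(1))+O\big(\max_l|\hat x_l-x_l|\big),
\]
where $o(1)$ refers to $t\to\infty$. If the maximum is below a small multiple of $\delta(t)$, then \eqref{eq:normal} gives $\operatorname{dist}(y,\G)\ge c\delta(t)$. By Lemma \ref{lem:Q} and \eqref{eq:distance},
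\[
\pr\big(D(k)<c\,w(k)\delta(n/k)\big)\le\frac C{k\,\delta(n/k)^2}.
\]
Summation using \eqref{eq:growth} proves i).

Next let $k\le Kk^*$, so that $\delta(t)\le C_Kk^{-1/2}$. Outside an event of probability $C/k$, Lemma \ref{lem:Q} and \eqref{eq:normal} give
\[
\operatorname{dist}(y,\G)\ge|\Pi^1\psi_t-\mu_t|-C_Kk^{-3/5},\qquad
\psi_t=\sum_{l=1}^m(\mathbf e_{\xi_t})_l\,H_t'(x_l)e^{x_l}\mathbf 1_{(x_l,\infty)},
\]
where $\mu_t$ depends only on $t$. The functions $\psi_t$ are uniformly bounded, and their variances under $\Pi$ are bounded below because $\mathbf e_{\xi_t}$ is a unit vector. The same holds for their variances under $\Pi^0$, except with probability $C/k$. The Berry--Esseen theorem, applied to the resample given the data, therefore yields
\[
\pr\big(D(k)\le z\,w(k)k^{-1/2}\big)\le C_K(z+k^{-1/10}),\qquad z>0.
\]
Take $z=z_0(k/k^*)^\epsilon$ and sum over the candidates $k\le Kk^*$. The sum is at most $C_K(z_0+\underline k_n^{-1/10})$. On this range $v(k)\le C_Kk^{-1/2}(k/k^*)^\epsilon$. Choosing first $K$ large in i), and then $z_0$ small, proves ii) for $\K_n'$.

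For each $j\le J$, the vector $Q$ at $k_j$ converges in probability to the vector in Condition \ref{c2}. Under that condition, \eqref{eq:distance} bounds $D(k_j)$ away from zero with probability tending to one.
\end{proof}

\subsection{Rates and weak convergence}

\begin{theorem}[Optimal rate on the exponential scale]\label{thm:E}
Under Condition \ref{c2}, we have $k^*/\hat k_E=O_\pr(1)$, $\hat k_E/n\prob0$ and
\[
\hat\xi_{\hat k_E}-\xi=O_\pr(\varepsilon_n).
\]
If $\rho<0$, then also $\hat k_E/k^*=O_\pr(1)$.
\end{theorem}
\begin{proof}
The first step applies to both rules. The largest candidate $k'\le k^*$ satisfies $k'\asymp k^*$. Theorem \ref{thm:weak}, applied along subsequences, gives $D(\hat k)\le D(k')=O_\pr(w(k^*)v(k^*))$. Hence, by Theorem \ref{thm:lower} ii),
\begin{equation}\label{eq:key}
w(\hat k)v(\hat k)=O_\pr\big(w(k^*)v(k^*)\big).
\end{equation}
Since $\xi>-1/2$, Potter's bounds show that, for small $\epsilon$,
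\begin{equation}\label{eq:left}
\frac{w(k)v(k)}{w(k^*)v(k^*)}\ge c\,(k^*/k)^{\epsilon},\qquad k<k^*.
\end{equation}
Thus $k^*/\hat k=O_\pr(1)$.

On the exponential scale, \eqref{eq:key} says that $\delta(n/\hat k_E)=O_\pr(\delta(n/k^*))$ on $\{\hat k_E\ge k^*\}$. Since $\delta\asymp\alpha^\kappa$ and $\alpha$ is non-increasing, $\alpha(n/\hat k_E)=O_\pr(\varepsilon_n)$. In particular $\hat k_E/n\prob0$, and Theorem \ref{thm:shape} gives the rate. If $\rho<0$, then $\delta(n/k)/\delta(n/k^*)\ge c(k/k^*)^{-\rho/2}$ for $k\ge k^*$, which gives the last claim.
\end{proof}

\begin{theorem}[Consistency of the EQD]\label{thm:O}
Assume Condition \ref{c2} and $M(t)\to0$. Then $k^*/\hat k_O=O_\pr(1)$, $\hat k_O/n\prob0$ and $\hat\xi_{\hat k_O}\prob\xi$. If $\xi+\rho<0$, or if $M\asymp\alpha^\lambda$ for some $\lambda>0$, then
\[
\hat\xi_{\hat k_O}-\xi=O_\pr(\varepsilon_n).
\]
If $\xi+\rho<0$, then also $\hat k_O/k^*=O_\pr(1)$.
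\end{theorem}
\begin{proof}
The first claim was proved above. On $\{\hat k_O\ge k^*\}$, \eqref{eq:key} reads $M(n/\hat k_O)=O_\pr(M(n/k^*))$. As $M$ is positive and continuous and tends to zero, $n/\hat k_O\prob\infty$. Consistency follows from Theorem \ref{thm:shape}.

If $\xi+\rho<0$, then $M(n/k)/M(n/k^*)\ge c(k/k^*)^{-(\xi+\rho)/2}$ for candidates $k\ge k^*$, so $\hat k_O/k^*=O_\pr(1)$. In this case, and also when $M\asymp\alpha^\lambda$, we get $\alpha(n/\hat k_O)=O_\pr(\varepsilon_n)$. Theorem \ref{thm:shape} again gives the rate.
\end{proof}

The limit law depends on the position of $k^*$ within the grid. Let $k_{j_n}$ be the largest candidate not exceeding $k^*$. Every subsequence has a further one along which
\begin{equation}\label{eq:grid}
k_{j_n+i}/k^*\to s_i\in(0,\infty)\qquad\text{for all }i\in\mathbb Z.
\end{equation}

\begin{theorem}[Weak convergence of the selected estimator]
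Assume Condition \ref{c2} and $\rho<0$. For the EQD, assume also $\xi+\rho<0$. Along any subsequence satisfying \eqref{eq:grid}, $\mathbb D$ has an almost surely unique minimiser $\hat s$ on $\{s_i:i\in\mathbb Z\}$, and
\[
\Big(\frac{\hat k}{k^*},\ \sqrt{k^*}(\hat\xi_{\hat k}-\xi)\Big)\dist
\Big(\hat s,\ \hat s^{-1/2}\dot\gamma(f^0_{\hat s})+\frac\varsigma\rho\,\hat s^{-\rho}\Big).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:lower} ii) and the Potter bounds in the last two proofs, there are $\epsilon>0$ and $\Lambda_n=O_\pr(1)$ such that
\[
\frac{\sqrt{k^*}D(k)}{w(k^*)}\ge\Lambda_n^{-1}\max(k/k^*,k^*/k)^\epsilon,\qquad k\in\K_n.
\]
By Theorem \ref{thm:weak} and the portmanteau theorem, $\inf_i\mathbb D(s_i)/\max(s_i,1/s_i)^\epsilon>0$ almost surely. Hence a minimiser exists.

Given $\mathbb W$, the $\mathbb D(s_i)$ are independent. A non-trivial linear combination of the $\mathcal R_lf_s^b$, $l\le m$, with $b\ge1$, has conditional variance $\operatorname{Var}\varphi(E)$, where $\varphi$ is a continuous function plus a step function with a non-zero jump. This variance is positive. The Gaussian vector $(\mathcal R_lf_s^b)_{l\le m}$ thus has a conditional density, so the $\mathbb D(s_i)$ have no conditional atoms and there are no ties.

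The conclusion now follows from Theorem \ref{thm:weak} on finite sets of indices, tightness of $\log(\hat k/k^*)$, and Karamata's relation $\xi_t-\xi\sim\Delta(t)/\rho$.
\end{proof}

\subsection{Inconsistency of the EQD}

We turn to the other side of the transition. Condition \ref{c2} is not needed here.

\begin{theorem}[Inconsistency of the EQD]\label{thm:fail}
Suppose that $M(t)\to\infty$, as is the case when $\xi+\rho>0$. Then there is a fixed $J'$ such that
\[
\pr(\hat k_O\ge\lfloor n\pi_{J'}\rfloor)\to1.
\]
If moreover $r'-\xi$ has no zero above $U(1/\pi_1)$, then for some $c>0$,
\[
\pr\big(|\hat\xi_{\hat k_O}-\xi|>c\big)\to1.
\]
\end{theorem}
\begin{proof}
Fix $j$, put $u=U(1/\pi_j)$, and let $P_j$ be the law of $X_1-u$ given $X_1>u$. At $k=k_j$ we have $t\prob1/\pi_j$, and $H_t(x)\le Ce^{Cx}$ for $t$ near $1/\pi_j$. By \eqref{eq:var}, the empirical measure $P$ of the excesses, or of any resample, converges weakly to $P_j$ in probability. Likewise $L_P(\theta)\prob L_{P_j}(\theta)>-\infty$ for every $\theta$ with $\gamma>0$. By Lemma \ref{lem:ML} i), all fits at $k_j$ lie in a fixed compact set with probability tending to one. In particular, $\pr(D_O(k_1)\le C_0)\to1$ for some $C_0$.

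With $c$ and $J$ from Theorem \ref{thm:lower} i), choose $J'\ge J$ such that $cM(t)>C_0$ for $t\ge1/\pi_{J'}$. With probability at least $1-CK^{-1/2}$, every candidate $k_j\ge Kk^*$ with $j>J'$ has $D_O(k_j)>C_0$. For $k\le Kk^*$, \eqref{eq:left} and regular variation give $w(k)v(k)\ge c_KM(n/k^*)\to\infty$. By Theorem \ref{thm:lower} ii), the minimum of $D_O$ over these candidates tends to infinity in probability. Letting $n\to\infty$ and then $K\to\infty$ proves the first claim.

For the second claim it suffices to bound $\hat\xi_{k_j}$ away from $\xi$ for each fixed $j$. By the semicontinuity argument in Lemma \ref{lem:ML} ii), the fit approaches in probability a compact set of parameters $\theta$ that satisfy
\[
L_{P_j}(\theta)\ge\sup\{L_{P_j}(\sigma',\gamma'):\sigma'>0,\ \gamma'\in\Gamma,\ \gamma'>0\}.
\]
We show that this set contains no point $(\sigma,\xi)$.

Note that $M\to\infty$ forces $a\to\infty$. Hence $\xi\ge0$, and if $\xi=0$ then the constant sign of $r'$ is positive. Suppose that $(\sigma,\xi)$ belongs to the set. Let $Z\sim P_j$, and define $S,f,I_0,I_1$ by \eqref{eq:I} for the law of $Z/\sigma$, with $\gamma_0=\xi$. As in \eqref{eq:taylor}, the derivatives of the likelihood in $\beta$ and $\eta$ are $-I_0$ and $(1+\xi)I_1$. Differentiation is justified for $\xi>0$ because $R$ is bounded. For $\xi=0$ all moments of $Z$ are finite, and we take the right derivative in $\eta$. Therefore
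\begin{equation}\label{eq:score}
I_0=0,\qquad I_1=0\ \text{ if }\xi>0,\qquad I_1\le0\ \text{ if }\xi=0.
\end{equation}

The hazard rate of $S$ at $x=g_\xi^{-1}(z/\sigma)$ is $(\sigma+\xi z)/r(u+z)$. If $r'>\xi$, then $r(u+z)-\sigma-\xi z$ is strictly increasing, so this hazard rate crosses $1$ at most once, and from above. Consequently $f$ is not identically zero and changes sign at most once, from negative to positive. Since $I_0=0$, it does change sign, at $x_0$ say. As $R$ is strictly increasing,
\[
I_1=\int_0^\infty(R(x)-R(x_0))f(x)\dd x>0.
\]
If $r'<\xi$, which requires $\xi>0$, the same argument gives $I_1<0$. Both conclusions contradict \eqref{eq:score}.
\end{proof}

The failure carries over to quantile estimation. Under both assumptions of Theorem \ref{thm:fail}, the threshold and $|\log\hat\sigma^0|$ stay bounded. For $\xi>0$ and positive data, the fitted value of $U(n)=n^{\xi+o(1)}$ is then $n^{\max(\hat\xi_{\hat k_O},0)+o_\pr(1)}$, which is wrong by a power of $n$.

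\section{Applications}\label{sec:app}

We first locate some standard distributions on either side of the transition. We then examine a second rule that compares quantiles on the original scale.

\subsection{Standard distributions}\label{sec:examples}

The distributions in Table \ref{tab} satisfy Condition \ref{c1}, as one sees by differentiating $r$. In each case $r''$ is analytic and eventually non-zero, so Condition \ref{c2} holds for all large $m$. For the normal, Weibull and Burr distributions $r''$ has no zeros, and $m\ge3$ suffices. By Theorem \ref{thm:E}, the exponential-scale rule then has the optimal rate in every row. The last column follows from Theorems \ref{thm:O} and \ref{thm:fail}. In the positive cases with $\rho=0$, $M$ is comparable to a positive power of $\alpha$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|c|c|c|c|l}
Distribution & $r(x)$ & $\xi$ & $\rho$ & $|r^2r''|\asymp$ & EQD\\\hline
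Normal & $1/x+\cdots$ & $0$ & $0$ & $x^{-5}$ & optimal\\
Gamma, shape $\tau$ & $1+(\tau-1)/x+\cdots$ & $0$ & $0$ & $x^{-3}$ & optimal\\
Student $t_d$ & $\frac xd+\frac{d+1}{(d+2)x}+\cdots$ & $\frac1d$ & $-\frac2d$ & $x^{-1}$ & optimal\\
Weibull, $e^{-x^\tau}$ & $x^{1-\tau}/\tau$ & $0$ & $0$ & $x^{1-3\tau}$ & optimal if $\tau>1/3$\\
 & & & & & inconsistent if $\tau<1/3$\\
Burr, $(1+x^\tau)^{-d}$ & $\frac{x+x^{1-\tau}}{\tau d}$ & $\frac1{\tau d}$ & $-\frac1d$ & $x^{1-\tau}$ & optimal if $\tau>1$\\
 & & & & & inconsistent if $\tau<1$\\
Lognormal & $x/\log x+\cdots$ & $0$ & $0$ & $x/\log^4x$ & inconsistent if $\pi_1\le1/2$
\end{tabular}
\caption{Behaviour of the EQD for distributions in standard form, with $\tau\ne1$. The Weibull and Burr laws are given by their survival functions.}\label{tab}
\end{table}

The sign condition of Theorem \ref{thm:fail} is immediate for the Weibull and Burr laws. For the lognormal, $r'(e^y)=(1+y)\mathcal M(y)-1$, where $\mathcal M$ is the normal Mills ratio. This is positive for $y\ge0$ by the classical bound $\mathcal M(y)>2/(y+\sqrt{y^2+4})$. The restriction on $\pi_1$ serves only this purpose: the selected lognormal threshold stays bounded on every grid. The Weibull and lognormal examples show that the EQD can fail when all moments are finite.

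\subsection{The quantile-driven Hill estimator}

We now drop Condition \ref{c1}. Let $Y_j=X_{n-j+1,n}$, and let $\hat\gamma_k=k^{-1}\sum_{j\le k}\log(Y_j/Y_{k+1})$ be the Hill estimator. The rule of \citet{DEHV} selects a minimiser $\hat k_H$, over $k_0\le k\le N_n$, of
\[
D_H(k)=\max_{1\le j\le N_n}\big|Y_{j+\iota}-Y_{k+1}(k/j)^{\hat\gamma_k}\big|.
\]
Here $k_0$ is fixed, $n>N_n\to\infty$, and $\iota\in\{0,1\}$ is an indexing convention. Anchoring the fitted curve at $Y_k$ instead of $Y_{k+1}$ does not affect the argument below. This criterion includes the largest observations, and it has no consistent regime.

\begin{theorem}[Inconsistency of the quantile-driven rule]
Let $F$ be any distribution on $(0,\infty)$ whose tail is regularly varying with index $-1/\xi<0$. For every $\gamma>0$ and $\epsilon>0$,
\[
\liminf_{n\to\infty}\pr\big(|\hat\gamma_{\hat k_H}-\gamma|<\epsilon\big)>0.
\]
\end{theorem}
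\begin{proof}
Choose $\eta>0$ such that every curve $j\mapsto c'j^{-\gamma'}$ within $2\eta$ of $j^{-\gamma}$ at $j=1,2$ has $|\gamma'-\gamma|<\epsilon$. Define a strictly decreasing sequence by $y_{j+\iota}=j^{-\gamma}$, with $y_1=2$ if $\iota=1$. By Stirling's formula, its Hill statistic is $\gamma_K=\gamma+O(K^{-1}\log K)$. Hence $y_{K+1}(K/j)^{\gamma_K}=j^{-\gamma}(1+o(1))$ as $K\to\infty$, uniformly in $j\le K$. Fix $K\ge k_0\vee2$ with
\[
\max_{j\le K}\big|y_{j+\iota}-y_{K+1}(K/j)^{\gamma_K}\big|<\eta,\qquad y_K<\eta.
\]
By continuity, these inequalities hold on an open neighbourhood $\mathcal O$ of $(y_1,\dots,y_{K+1})$, which we take to have radius below $\eta$.

The vector $(Y_j/U(n))_{j\le K+1}$ converges weakly to $((E_1+\dots+E_j)^{-\xi})_{j\le K+1}$, see \citet{HF}. This limit has a positive density on all positive, strictly decreasing vectors. Thus the event that the vector lies in $\mathcal O$ has probability bounded away from zero for large $n$.

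On that event $D_H(K)<\eta U(n)$, because for $j>K$ both the observed and the fitted value lie in $(0,Y_K]$. Hence $D_H(\hat k_H)<\eta U(n)$. The selected curve, divided by $U(n)$, is then within $2\eta$ of $j^{-\gamma}$ at $j=1,2$, and so $|\hat\gamma_{\hat k_H}-\gamma|<\epsilon$.
\end{proof}

\section{Conclusion}

We have shown that the scale on which quantiles are compared decides whether a discrepancy-based threshold rule is consistent. On the exponential scale, the rule attains the optimal rate throughout the class considered. On the original scale, it is consistent when $r^2r''\to0$, and it stays at a bounded threshold when $|r^2r''|\to\infty$. The quantile-driven Hill rule is inconsistent even for exact Pareto data.

The results on the two bootstrap rules concern a fixed distribution, fixed $m$ and $B$, and geometrically spaced candidates. They do not cover the EQD when $|r^2r''|$ tends neither to zero nor to infinity, and they do not rank the rules at moderate sample sizes. For large samples with possibly heavy tails, they support the exponential scale.

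\end{document}
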